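\documentclass{amsart}
\usepackage{amssymb,fullpage}

\title{Limits of the elliptic Selberg bilinear form without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\begin{abstract}
Van de Bult and Rains determined the limits as $p\to 0$ of the bilinear form attached to the elliptic Selberg integral, for parameters scaling with exponents in a certain polytope. The limits are integrals or series over partitions. Their proof of the series limits rests on iterated residues and on asymptotic bounds for the remaining integrals. We prove the whole theorem, with the same explicit measures, and replace both steps by finite-dimensional linear algebra: the form is determined by explicit linear relations, and these relations stay independent at $p=0$.
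\end{abstract}

\maketitle

The elliptic Selberg integral was conjectured by van Diejen and Spiridonov \cite{vDS} and evaluated by Rains \cite{Rainstrafo}. Its integrand defines a bilinear form on $BC_n$-symmetric abelian functions, whose biorthogonal functions generalize the Koornwinder polynomials. If the nome $p$ tends to $0$ while the six parameters scale like $p^{\alpha_r}$, the form degenerates to a basic hypergeometric one which depends on the vector $\alpha$. Several such limits appear in \cite{Rainslimits}. Van de Bult and Rains studied them systematically, for the univariate integral in \cite{vdBR}, for the biorthogonal functions in \cite{vdBRuniv}, \cite{vdBRmult}, and for the multivariate form in \cite{vdBRform}.

The main theorem of the last paper, \cite[Theorem 4.7]{vdBRform}, gives an explicit limit for every $\alpha$ in a polytope $P^{(0)}$ outside the interiors of six subpolytopes. There are four types of limit. Three are integrals, and follow quickly because the contour can be held fixed. The fourth is a series, and this is where the difficulty lies. The proof in \cite{vdBRform}, the only one we know, moves the contour across an unbounded number of poles and simplifies the resulting $n$-fold residues. An appendix then disposes of the leftover integrals by estimating the integrand on a growing annulus and maximizing a piecewise quadratic function.

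In this article we obtain the series without taking a residue or estimating an integral. Once the pole orders of the test functions are fixed, the form is a linear functional on a finite-dimensional space of theta functions. We write down a basis of its kernel and let $p\to0$ in that basis. The limits have distinct leading monomials, so they still span a hyperplane. The series vanishes on this hyperplane because it telescopes, and is therefore the limit of the functional. Apart from standard facts about theta functions and contours, we use only two identities from \cite{Rainstrafo}, both at fixed $p$, which are stated as \eqref{eqselberg} and \eqref{eqbreak}. Since the first is the six-parameter evaluation, the method does not cover the separate results of \cite{vdBRform} on integrals with more parameters. Nor do we treat its bilateral series.

The elements of the kernel are coboundaries in the sense of Aomoto \cite{Aomoto}. For the elliptic Selberg density such coboundaries were developed by Ito and Noumi \cite{INsum}, \cite{INint}, \cite{INdet}, who compute cokernels at fixed $p$ by means of interpolation functions. Lemma \ref{lemrel} is a variant of the construction in \cite[Section 3.1]{INdet}. The leading monomial argument is the one familiar from Hall--Littlewood polynomials \cite[Chapter III]{Macdonald}. Our contribution is to degenerate the relations instead of the integral. For the three integral limits we follow \cite{Rainslimits} and \cite{vdBRform}, and only condense the argument.

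Section \ref{secnot} fixes notation. The integral limits are in Section \ref{secac} and the series limits in Section \ref{secser}. Section \ref{secpol} shows that these cases cover the required part of the polytope, which proves the theorem.

\section{Notation}\label{secnot}

\subsection{$q$-symbols and their limits}
Fix $n\geq1$ and $0<|q|,|t|<1$. Several arguments, or $\pm$ signs in an argument, indicate a product. We put
\[
(x;q)_k=\prod_{l=0}^{k-1}(1-q^lx),\quad (x;q)=(x;q)_\infty,\quad \theta(x;p)=(x,p/x;p),\quad
\Gamma(x)=\prod_{k,l\geq0}\frac{1-p^{k+1}q^{l+1}/x}{1-p^kq^lx},
\]
and abbreviate $\theta(x)=\theta(x;p)$ and $\theta(x)_k=\theta(x,qx,\ldots,q^{k-1}x)$. Then
\[
\theta(x)=\theta(p/x)=-x\theta(px),\quad \Gamma(qx)=\theta(x)\Gamma(x),\quad \Gamma(px)=\theta(x;q)\Gamma(x),\quad \Gamma(x)\Gamma(pq/x)=1.
\]
All limits are for $p\to0$, and $\sim$ means that the quotient tends to $1$. The product expansions give, locally uniformly in $x$ away from poles,
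\begin{equation}\label{eqgamma}
\gamma_\beta(x):=\lim\Gamma(p^\beta x)=\begin{cases}1/(x;q)&\beta=0,\\ 1&0<\beta<1,\\ (q/x;q)&\beta=1,\end{cases}
\end{equation}
and
\begin{equation}\label{eqtheta}
\theta(y)\sim(1-y)(1-py)(1-p/y),\qquad y=p^\beta x,\quad -1\leq\beta\leq1.
\end{equation}
If $p^{-v}X$ converges we write $v=\val(X)$ and call the limit $\lc(X)$. For example $\lc\theta(p^\beta x)_k$ equals $1$, $(x;q)_k$ or $(-x)^kq^{\binom k2}$ according as $0<\beta<1$, $\beta=0$ or $-1<\beta<0$, and the valuation is $k\min(0,\beta)$.

\subsection{Theta functions and the integral}
The group $BC_n$ acts on $z\in(\mathbb C^*)^n$ by permutations and inversions. Let $H_m$ be the space of holomorphic $BC_n$-invariant functions which are multiplied by $(pz_i^2)^{-m}$ under $z_i\mapsto pz_i$. For $n=1$ it has dimension $m+1$, and in general it is the $n$th symmetric power of that space. So $\dim H_m$ is the number of partitions $\mu\subset m^n$. All partitions have at most $n$ parts.

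For $s=(s_0,\ldots,s_5)$ and a holomorphic invariant function $h$ define
\begin{gather*}
\Delta(z;s)=\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{\prod_r\Gamma(s_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})},\qquad
Z(s)=\prod_{k=0}^{n-1}\prod_{r<r'}\Gamma(t^ks_rs_{r'}),\\
I(h;s)=\frac{(p;p)^n(q;q)^n}{2^nn!}\prod_{k=1}^n\frac{\Gamma(t)}{\Gamma(t^k)}\int_{C^n}h(z)\Delta(z;s)\,\omega,\qquad \omega=\prod_{j=1}^n\frac{dz_j}{2\pi iz_j}.
\end{gather*}
If all $|s_r|<1$ then $C$ is the unit circle. Otherwise the integral is defined by meromorphic continuation \cite[Section 10]{Rainstrafo}, and is computed by any contour $C$, possibly disconnected, which keeps each sequence of poles on its original side. Here this means that $C=C^{-1}$ encloses $p^kq^ls_r$ and $p^kq^ltC$ for $k,l\geq0$. The elliptic Selberg evaluation \cite[Section 6]{Rainstrafo} is
\begin{equation}\label{eqselberg}
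I(1;s)=Z(s)\qquad\text{if } t^{2n-2}s_0\cdots s_5=pq.
\end{equation}

\subsection{The bilinear form}
Let $\alpha\in\mathbb R^6$ and $t_0,\ldots,t_5\in\mathbb C^*$ satisfy $\sum_r\alpha_r=1$ and $t^{2n-2}\prod_rt_r=q$. Fix integers $m_0,\ldots,m_5\geq0$ with sum $m$, and set
\[
u_r=p^{\alpha_r}t_r,\qquad \tilde t_r=q^{-m_r}t_r,\qquad s_r=p^{\alpha_r}\tilde t_r,\qquad\text{so that}\quad t^{2n-2}s_0\cdots s_5=pq^{1-m}.
\]

\begin{definition}
If $\hat F:=F\prod_{i,r}\theta(s_rz_i^{\pm1})_{m_r}$ lies in $H_m$, we put $\langle F\rangle=I(\hat F;s)/Z(u)$.
\end{definition}

Note that $\hat F\Delta(z;s)=F\Delta(z;u)$, so $\langle1\rangle=1$. The bilinear form of \cite{vdBRform} is $\langle f,g\rangle=\langle fg\rangle$, where $f$ and $g$ are invariant abelian functions whose poles are cleared by $\prod_i\theta(s_4z_i^{\pm1})_{m_4}$ and $\prod_i\theta(s_5z_i^{\pm1})_{m_5}$ respectively. This is the case $m_0=\cdots=m_3=0$. By allowing all $m_r$ we make the six labels interchangeable, and we relabel freely.

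Each limit comes with a scale $\zeta$. The function $F$ depends on $p$, and we assume only that
\begin{equation}\label{eqhyp}
p^{-\val(F)}F(p^\zeta z)\to\lc(F)(z)\qquad\text{locally uniformly outside a hypersurface}.
\end{equation}
This holds for $F=fg$, with $\val(F)=\val(f)+\val(g)$, when $f$ and $g$ lie in the spaces $\tilde A^{(n)}(t_4)$ and $\tilde A^{(n)}(t_5)$ used in \cite{vdBRform}. Multiplying by the theta factors defines $\val(\hat F)$ and $\lc(\hat F)$. Since $\hat F$ is holomorphic, the maximum principle shows that it converges in this sense locally uniformly on all of $(\mathbb C^*)^n$.

The parameters are assumed generic, by which we mean two things. First, $t^kq^l\tilde t_r\tilde t_{r'}\neq1$ for all $k,l\geq0$ and all $r,r'$, equal or not. This is implied by genericity in the sense of \cite{vdBRform}, and ensures that the contours below exist. Second, no denominator vanishes in the formula being asserted. We let $p\to0$ through the values for which $\langle F\rangle$ is defined.

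\section{Absolutely continuous measures}\label{secac}
Write $\kappa=\frac{(q;q)^n}{n!}\prod_{k=1}^n\frac{(t^k;q)}{(t;q)}$. The first proposition is \cite[Proposition 4.2]{vdBRform}.

\begin{proposition}\label{propsym}
If all $\alpha_r\geq0$ and $\zeta=0$, then
\begin{multline*}
\lim p^{-\val(F)}\langle F\rangle=\frac{\kappa}{2^n\prod_{k=0}^{n-1}\prod_{r<r'}\gamma_{\alpha_r+\alpha_{r'}}(t^kt_rt_{r'})}\\
\times\int_{C^n}\lc(F)\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)}{(tz_i^{\pm1}z_j^{\pm1};q)}\prod_i\Big((z_i^{\pm2};q)\prod_r\gamma_{\alpha_r}(t_rz_i^{\pm1})\Big)\,\omega,
\end{multline*}
where $C=C^{-1}$ encloses $q^ltC$ and the points $q^l\tilde t_r$ with $\alpha_r=0$, for $l\geq0$.
\end{proposition}
\begin{proof}
The other poles which have to be enclosed tend to $0$, so this $C$ computes $\langle F\rangle$ for small $p$. We may take it to avoid the finitely many zeros of the limits of the theta factors in $\hat F/F$. By \eqref{eqgamma} the integrand then converges uniformly on $C^n$, and the prefactor converges as well.
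\end{proof}

For $\zeta<0$ we need the identity \cite[Lemma 6.2]{Rainstrafo}: if $t^{n-1}v_0v_1v_2v_3=q$, then
\begin{equation}\label{eqbreak}
\sum_{\epsilon\in\{\pm1\}^n}\prod_{i<j}\frac{\theta(tz_i^{\epsilon_i}z_j^{\epsilon_j};q)}{\theta(z_i^{\epsilon_i}z_j^{\epsilon_j};q)}
\prod_i\frac{\prod_{r=0}^3\theta(v_rz_i^{\epsilon_i};q)}{\theta(z_i^{2\epsilon_i};q)}
=\prod_{k=0}^{n-1}\theta(t^kv_0v_1,t^kv_0v_2,t^kv_1v_2;q).
\end{equation}
The next statement combines \cite[Propositions 4.3 and 4.4]{vdBRform}.

\begin{proposition}\label{propbroken}
Let $-\frac12\leq\zeta<0$, and suppose we are in one of the following cases.
\begin{itemize}
\item $T=\{0,1\}$ and $\alpha_0=\alpha_1=\zeta$. For a generic $v\in\mathbb C^*$ put $\vartheta(z)=\theta(vz,qt^{1-n}z/vt_0t_1;q)$ and $c_k=\theta(t^kt_0v,t^kt_1v;q)$.
\item $T=\{0,1,2\}$ and $\alpha_0+\alpha_1+\alpha_2=\zeta$. Put $\vartheta(z)=\theta(qt^{1-n}z/t_0t_1t_2;q)$ and $c_k=1$.
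\end{itemize}
Assume $\zeta\leq\alpha_r\leq-\zeta$ for $r\in T$ and $-\zeta\leq\alpha_r\leq1+\zeta$ for $r\notin T$. Let $\tau_r=1_{r\in T}$ and $\delta=1_{\zeta=-1/2}$. Then
\begin{align*}
\lim p^{-\val(F)}\langle F\rangle&=\frac{\kappa}{\prod_{k=0}^{n-1}c_k\prod_{r<r'}\gamma_{\alpha_r+\alpha_{r'}+\tau_r\tau_{r'}}(t^kt_rt_{r'})}\\
&\quad\times\int_{C^n}\lc(F)\prod_{i<j}\frac{(z_i/z_j,z_j/z_i;q)}{(tz_i/z_j,tz_j/z_i;q)}\Big(\frac{(1-z_iz_j)(qz_iz_j/t;q)}{(tz_iz_j;q)}\Big)^{\delta}\\
&\qquad\quad\times\prod_i\Big((1-z_i^2)^\delta\,\vartheta(z_i)\prod_r\gamma_{\alpha_r+\zeta+\tau_r}(t_rz_i)\gamma_{\alpha_r-\zeta}(t_r/z_i)\Big)\,\omega.
\end{align*}
For $l\geq0$ the contour encloses $0$, $q^ltC$ and the points $q^l\tilde t_r$ with $\alpha_r=\zeta$. It excludes the points $(q^l\tilde t_r)^{-1}$ with $\alpha_r+\zeta+\tau_r=0$ and, if $\delta=1$, also $(q^ltC)^{-1}$.
\end{proposition}
\begin{proof}
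In \eqref{eqbreak} take $v_r=u_r$ for $r\in T$, and $v_2=p^{-\zeta}v$ in the first case. Multiply the integrand by the left side and divide by the right side. By symmetry the $2^n$ terms contribute equally, so
\begin{align*}
\langle F\rangle&=\frac{(p;p)^n(q;q)^n}{n!}\prod_{k=0}^{n-1}\frac{\Gamma(t)}{\Gamma(t^{k+1})\,c_k\prod_{r<r'}\Gamma(p^{\tau_r\tau_{r'}}t^ku_ru_{r'})}\\
&\quad\times\int F\prod_{i<j}\frac{\Gamma(tz_i/z_j,tz_j/z_i)}{\Gamma(z_i/z_j,z_j/z_i)}\,\theta(pz_iz_j)\,\Gamma(ptz_iz_j,t/z_iz_j)\\
&\qquad\quad\times\prod_i\Big(\theta(pz_i^2)\,\vartheta(p^{-\zeta}z_i)\prod_r\Gamma(p^{\tau_r}u_rz_i,u_r/z_i)\Big)\,\omega.
\end{align*}
This holds on the unit torus when all $|s_r|<1$, and in general by continuation. The product of $F$ with the last gamma functions has poles only where $\prod_{i,r}\Gamma(p^{\tau_r}s_rz_i,s_r/z_i)$ does.

Now substitute $z\mapsto p^\zeta z$. Every gamma function takes the form $\Gamma(p^\beta x)$ with $0\leq\beta\leq1$. In the integrand this is immediate from the hypotheses. In the prefactor, $\alpha_r+\alpha_{r'}$ lies in $[2\zeta,0]$ if both indices are in $T$, and in $[0,1]$ otherwise; when neither is in $T$, the upper bound holds because the other four exponents have nonnegative sum. So each pole is fixed, or tends to $0$ or $\infty$ on its proper side. The stated contour therefore works for small $p$, and we conclude as before.
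\end{proof}

\section{Series measures}\label{secser}
Throughout this section $\zeta=\alpha_0$, and
\begin{gather}
-\tfrac12\leq\alpha_0<0,\qquad \alpha_0<\alpha_1\leq\cdots\leq\alpha_5\leq1+\alpha_0,\qquad \alpha_1+\alpha_2>0,\qquad\alpha_4+\alpha_5\leq1,\label{eqineq}\\
\sum_{r\geq1}\min(0,\alpha_0+\alpha_r)=2\alpha_0.\label{eqbdry}
\end{gather}
Up to relabeling these are the hypotheses of \cite[Proposition 4.5]{vdBRform}.

\begin{lemma}\label{lemface}
Given \eqref{eqineq}, condition \eqref{eqbdry} holds if and only if $\alpha_4+\alpha_5=1$, $\alpha_5=1+\alpha_0$ or $\alpha_0=-\frac12$. In that case $\alpha_3<-\alpha_0$.
\end{lemma}
\begin{proof}
For $k=0,\ldots,5$ the numbers $\sum_{r=1}^k(\alpha_0+\alpha_r)-2\alpha_0$ are
\[
-2\alpha_0,\quad\alpha_1-\alpha_0,\quad\alpha_1+\alpha_2,\quad1-\alpha_4-\alpha_5,\quad1+\alpha_0-\alpha_5,\quad1+2\alpha_0.
\]
The first three are positive and the others nonnegative. Their minimum is attained at $k=\#\{r\geq1:\alpha_r<-\alpha_0\}$, and \eqref{eqbdry} says that it is zero.
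\end{proof}

In particular $0<\alpha_r-\alpha_0<1$ and $0<\alpha_r+\alpha_{r'}<1$ for $1\leq r\leq3$ and $r'\neq0,r$. The limits
\[
a=\lim ps_0^2,\qquad b=\lim\frac{ps_0}{s_4},\qquad c=\lim\frac{ps_0}{s_5},\qquad d=\lim\frac{p}{s_4s_5}
\]
exist by \eqref{eqineq}, some possibly zero, and satisfy $ad=bc$. Put
\begin{equation}\label{eqR}
R(w)=d-(b+c)w+aw^2=\lim\frac{p}{s_4s_5}(1-s_0s_4w)(1-s_0s_5w).
\end{equation}
For $z=s_0w$ and constant $\xi$, formula \eqref{eqtheta} gives
\begin{equation}\label{eqtable}
\begin{aligned}
\theta(s_0z_i)&\sim-s_0z_i(1-aw_i),&\theta(s_0/z_i)&\to1-1/w_i,\\
\theta(s_rz_i)&\sim-s_rz_i,&\theta(s_r/z_i)&\to1\qquad(r=1,2,3),\\
\theta(s_4z_i)&\sim1-s_4z_i,&\theta(s_4/z_i)&\to1-bw_i,\\
\theta(s_5z_i)&\sim1-s_5z_i,&\theta(s_5/z_i)&\to1-cw_i,\\
\theta(\xi z_iz_j)&\sim-\xi z_iz_j(1-a\xi w_iw_j),\quad&\theta(\xi/z_iz_j)&\to1-aw_iw_j/\xi.
\end{aligned}
\end{equation}

\begin{definition}
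For a partition $\lambda$ let $w(\lambda)$ be the point with coordinates $w_i(\lambda)=q^{\lambda_i}t^{n-i}$. With $V_k(\xi)=\frac{1-q^k\xi}{1-\xi}\frac{(t\xi;q)_k}{(q\xi/t;q)_k}$, its weight is
\begin{multline*}
W_\lambda=\prod_{i<j}V_{\lambda_i-\lambda_j}(t^{j-i})\,V_{\lambda_i+\lambda_j}(at^{2n-i-j})\prod_{i=1}^n\frac{1-aw_i(\lambda)^2}{1-at^{2n-2i}}\\
\times\prod_{i=1}^n\prod_{l=0}^{\lambda_i-1}\frac{-q^{l+1}t^{i-n}(1-aq^lt^{n-i})R(q^lt^{n-i})}{(1-q^{l+1}t^{n-i})(1-bq^{l+1}t^{n-i})(1-cq^{l+1}t^{n-i})}.
\end{multline*}
\end{definition}

\begin{proposition}\label{propser}
We have
\begin{equation}\label{eqser}
\lim p^{-\val(F)}\langle F\rangle=\Pi\sum_\lambda q^{-m|\lambda|}W_\lambda\,\lc(\hat F)(\tilde t_0w(\lambda)),
\end{equation}
where
\[
\Pi=\prod_{k=0}^{n-1}\Big(\frac{(qt^kb,qt^kc;q)}{(qt^{n-1+k}a,\,q^{1-m_4-m_5}t^{-k}d;q)}\prod_{r\geq1}\frac{1}{\lc\theta(t^ks_0s_r)_{m_0+m_r}}\Big).
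\]
If $m_0=0$, the limit also equals $\Pi\sum_\lambda W_\lambda\lc(F)(t_0w(\lambda))$, with $\Pi$ and $W_\lambda$ now computed as if all $m_r$ were zero.
\end{proposition}

These are the two formulas of \cite[Proposition 4.5]{vdBRform}. For the comparison, which the proof does not use, note that in the notation of \cite[Section 1]{vdBRform}
\[
W_\lambda=\frac{\tilde C^0_{2\lambda^2}(qt^{2n-2}a)\,\tilde C^0_\lambda(t^n)\,(-qt^{1-n})^{|\lambda|}q^{n(\lambda')}t^{n(\lambda)}}{\tilde C^-_\lambda(q,t)\,\tilde C^+_\lambda(t^{2n-2}a,qt^{2n-3}a)\,\tilde C^0_\lambda(qt^{n-2}a,qt^{n-1}b,qt^{n-1}c)}\prod_{(i,j)\in\lambda}R(q^{j-1}t^{n-i}),
\]
and that, with $A=\#\{r\geq1:\alpha_r<-\alpha_0\}$, the balancing condition turns \eqref{eqR} into
\[
R(w)=q^{m-1}t^{2n-2}(-w)^{A-3}\,\tilde t_0^{\,A-2}\prod_{r\geq1:\alpha_r<-\alpha_0}\tilde t_r\prod_{r:\alpha_r=-\alpha_0}(1-\tilde t_0\tilde t_rw).
\]
The most general case is $\alpha=(-\frac12,\frac16,\frac16,\frac16,\frac12,\frac12)$, where $a,b,c,d$ are all nonzero. The other cases are special points of the cone $ad=bc$, and need no separate treatment.

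\subsection{The weights}
Define the rational functions
\begin{align*}
D_i(w)&=\frac{(1-1/w_i)(1-bw_i)(1-cw_i)}{1-aw_i^2}\prod_{j\neq i}\frac{(w_i-tw_j)(1-aw_iw_j/t)}{(w_i-w_j)(1-aw_iw_j)},\\
U_i(w)&=t^{1-n}\frac{(1-aw_i)R(w_i)}{1-aw_i^2}\prod_{j\neq i}\frac{(tw_i-w_j)(1-taw_iw_j)}{(w_i-w_j)(1-aw_iw_j)}.
\end{align*}
They are regular at every $w(\lambda)$, and grow at most exponentially in $|\lambda|$ there. On the other hand $W_\lambda=O(M^{|\lambda|}|q|^{\sum_i\lambda_i^2/2})$ for some $M$, locally uniformly in $a,b,c,d$ away from poles. So all the sums below converge absolutely, and $\sigma=\sum_\lambda W_\lambda$ is meromorphic in $a,b,c,d$.

\begin{lemma}\label{lemweights}
\emph{(i)} If $G$ is a Laurent polynomial and $T_i$ is the shift $w_i\mapsto qw_i$, then
\[
\sum_\lambda W_\lambda\,(D_iG-U_iT_iG)(w(\lambda))=0.
\]
\emph{(ii)} If $r\geq1$, then replacing $s_r$ by $qs_r$ multiplies $W_\lambda$ by
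\[
q^{-|\lambda|}\lim\prod_i\frac{\theta(s_r(s_0w_i(\lambda))^{\pm1})}{\theta(s_r(s_0w_i(0))^{\pm1})}.
\]
\end{lemma}
\begin{proof}
Let $e_i$ be the $i$th unit vector. If $\lambda+e_i$ is not a partition, then $w_{i-1}=tw_i$ at $w(\lambda)$, so $U_i$ vanishes there. If $\lambda-e_i$ is not a partition, then $w_i=tw_{i+1}$, or $i=n$ and $w_n=1$, so $D_i$ vanishes. Hence (i) follows by shifting the summation index, once we know that
\[
W_\lambda U_i(w(\lambda))=W_{\lambda+e_i}D_i(w(\lambda+e_i))
\]
when $\lambda$ and $\lambda+e_i$ are both partitions. To check this use
\[
\frac{V_{k+1}(\xi)}{V_k(\xi)}=\frac{(1-q\rho)(1-t\rho)}{(1-\rho)(1-q\rho/t)},\qquad\rho=q^k\xi.
\]
The factor indexed by $j$ in $U_i/T_iD_i$ is the change in the two $V$'s belonging to $\{i,j\}$, times $t$ if $j<i$ and times $t^{-1}$ if $j>i$. The remaining factors agree because $-qw_it^{1-n}\cdot t^{(i-1)-(n-i)}=-q^{\lambda_i+1}t^{i-n}$.

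For (ii) we use \eqref{eqtable}. If $r\leq3$, the weight is unchanged and the limit is $q^{|\lambda|}$. If $r=4$, then $\theta(s_4(s_0w)^{\pm1})\sim(1-s_0s_4w)(1-bw)$. The substitution replaces $b$ by $b/q$ and multiplies the last expression in \eqref{eqR} by $q^{-1}(1-qs_0s_4w)/(1-s_0s_4w)$, so the product over $l$ telescopes to the stated factor. The case $r=5$ is the same.
\end{proof}

\subsection{Relations}
Put
\begin{gather*}
B(z)=\frac{\prod_{r=0}^5\theta(s_rz_1)}{z_1\theta(z_1^2)}\prod_{j=2}^n\frac{\theta(tz_1z_j^{\pm1})}{\theta(z_1z_j^{\pm1})},\\
\phi_k(x)=\theta(s_0x^{\pm1})^k\,\theta(s_1x^{\pm1})^{m-k},\qquad
\psi_k(x)=\theta(s_0x,s_0/qx)^{k-1}\,\theta(s_1x,s_1/qx)^{m-k}.
\end{gather*}
For a nonzero partition $\mu\subset m^n$, let $h_\mu$ be the sum of the images under $BC_n$ of
\begin{equation}\label{eqseed}
B(z)\,\psi_{\mu_1}(z_1)\prod_{j=2}^n\phi_{\mu_j}(z_j).
\end{equation}

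\begin{lemma}\label{lemrel}
For small $p$ we have $h_\mu\in H_m$ and $I(h_\mu;s)=0$.
\end{lemma}
\begin{proof}
Under $z_1\mapsto pz_1$ the function $B$ is multiplied by $(t^{2n-2}s_0\cdots s_5z_1^2)^{-1}=(pq^{1-m}z_1^2)^{-1}$, and $\psi_k(z_1)$ by $(pqz_1^2)^{1-m}$. In the other variables $B$ is $p$-periodic. Thus \eqref{eqseed}, and with it $h_\mu$, has the multipliers of $H_m$. The only possible poles of $h_\mu$ are simple ones along $z_i^2\in p^{\mathbb Z}$ and $z_iz_j^{\pm1}\in p^{\mathbb Z}$. Each such divisor is fixed by a reflection under which the quotient of $h_\mu$ by a generic element of $H_m$ is invariant. An invariant function has even order along the mirror, so these poles are absent.

For the integral we may assume that all $|s_r|<1$. For small $p$ this is a nonempty open subset of the balancing hypersurface, so the general case follows by continuation. Up to a factor independent of $z_1$, the product $B(z)\Delta(z;s)$ equals
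\[
\frac{\theta(qz_1^2;q)}{z_1}\prod_r\Gamma(qs_rz_1,s_r/z_1)\prod_{j\geq2}\theta(qz_1z_j^{\pm1};q)\,\Gamma(qtz_1z_j^{\pm1},tz_j^{\pm1}/z_1).
\]
For $|z_j|=1$ this is holomorphic on $1\leq|z_1|\leq|q|^{-1}$. The involution $z_1\mapsto1/qz_1$ interchanges the two boundary circles, changes the sign of this expression and fixes $\psi_k(z_1)$. So the integral of \eqref{eqseed} against $\Delta$ equals its own negative. The same holds for its images under $BC_n$.
\end{proof}

Let $y(x)=(1-1/x)(1-ax)$ and $\eta(x)=(1-1/x)(1-ax/q)$. Put $K_0=1$, and for $\mu\neq0$ let $K_\mu(w)$ be the sum of the images under $S_n$ of
\[
\big(D_1(w)\,\eta(w_1)^{\mu_1-1}-U_1(w)\,\eta(qw_1)^{\mu_1-1}\big)\prod_{j=2}^ny(w_j)^{\mu_j}.
\]
Lemma \ref{lemweights}(i) shows that
\begin{equation}\label{eqkill}
\sum_\lambda W_\lambda K_\mu(w(\lambda))=0\qquad(\mu\neq0).
\end{equation}

\begin{lemma}\label{lemindep}
For $\mu\neq0$, a nonzero scalar multiple of $h_\mu(s_0w)$ converges at generic $w$ to $(w_1\cdots w_n)^mK_\mu(w)$. The functions $K_\mu$ with $\mu\subset m^n$ are linearly independent.
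\end{lemma}
\begin{proof}
Put $z=s_0w$. From \eqref{eqR}, \eqref{eqtable} and $s_0s_1s_2s_3=q^{1-m}t^{2-2n}p/s_4s_5$ we get
\[
B(z)/s_0\to-q^{1-m}w_1U_1(w),\qquad B(1/z_1,z_2,\ldots,z_n)/s_0\to w_1D_1(w).
\]
Up to a scalar, $\phi_k(z_j)\to w_j^my(w_j)^k$. Up to one common scalar,
\[
\psi_k(z_1)\to w_1^{m-1}\eta(qw_1)^{k-1},\qquad\psi_k(1/z_1)=\psi_k(z_1/q)\to q^{1-m}w_1^{m-1}\eta(w_1)^{k-1}.
\]
Since \eqref{eqseed} is invariant under inversion of $z_2,\ldots,z_n$, the first claim follows.

For the second, expand in iterated Laurent series in the region $|w_1|\ll\cdots\ll|w_n|\ll1$, where $w^{-\nu}$ dominates $w^{-\nu'}$ if $\nu>\nu'$ lexicographically. Both $y(w_i)$ and $\eta(w_i)$ have leading term $-1/w_i$, the leading term of $D_i$ is $-t^{n-i}/w_i$, and $U_i$ is bounded. So the summand of $K_\mu$ belonging to $\pi\in S_n$ has leading term $(-1)^{|\mu|}t^{n-\pi(1)}w^{-\pi\mu}$. The dominant summands are those with $\pi\mu=\mu$. If $\mu_1$ occurs $l$ times in $\mu$, the coefficient of $w^{-\mu}$ is therefore a nonzero integer times $t^{n-1}+\cdots+t^{n-l}$. This is not zero, as $0<|t|<1$. Hence the $K_\mu$ have distinct leading monomials $w^{-\mu}$.
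\end{proof}

\subsection{Passing to the limit}
The next lemma is the heart of the proof. In it $Z(s)$ is just the product defined in Section \ref{secnot}, since $s$ does not satisfy the condition of \eqref{eqselberg} when $m>0$.

\begin{lemma}\label{lemcore}
Let $h\in H_m$ depend on $p$, and suppose that $h(s_0w)\to h^*(w)$ locally uniformly. Then $I(h;s)/Z(s)$ has a limit $L$, and
\[
\sigma L=\sum_\lambda q^{-m|\lambda|}W_\lambda\,h^*(w(\lambda)).
\]
\end{lemma}
\begin{proof}
Rescale the $h_\mu$ with $\mu\neq0$ as in Lemma \ref{lemindep}, and add the function
\[
h_0(z)=\prod_{i=1}^n\frac{\theta(s_1z_i^{\pm1})_m}{\theta(t^{n-i}s_0s_1)_m},\qquad\text{for which}\quad h_0(s_0w)\to\prod_{i=1}^n(w_i/t^{n-i})^m.
\]
Its numerator replaces $s_1$ by $q^ms_1$ in $\Delta$. So by \eqref{eqselberg}
\[
\frac{I(h_0;s)}{Z(s)}=\prod_{k=0}^{n-1}\prod_{r\geq2}\theta(t^ks_1s_r)_m\to1.
\]
We now have $\dim H_m$ functions $h_\mu$ with linearly independent limits $h_\mu^*$. Choose $\dim H_m$ generic points at which the matrix of values of the $h_\mu^*$ is invertible. Evaluating there shows that the $h_\mu$ form a basis of $H_m$ for small $p$, and that the coefficients in $h=\sum_\mu x_\mu h_\mu$ have limits $x_\mu^*$. Thus $h^*=\sum_\mu x_\mu^*h_\mu^*$.

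By Lemma \ref{lemrel} we have $I(h;s)=x_0I(h_0;s)$, so $L=x_0^*$. By \eqref{eqkill} the sum in the statement vanishes on $h_\mu^*$ for $\mu\neq0$, and on $h_0^*$ it equals $\sigma$. So on $h^*$ it equals $\sigma x_0^*$.
\end{proof}

It remains to evaluate $\sigma$. The result is a confluent case of van Diejen's multiple ${}_6\phi_5$ sum \cite[Theorem 2]{vD}. It also follows from Lemma \ref{lemcore} by a standard periodicity argument.

\begin{lemma}\label{lemmass}
If $ad=bc$, then $\displaystyle\sigma=\prod_{k=0}^{n-1}\frac{(qt^{n-1+k}a,qt^{-k}d;q)}{(qt^kb,qt^kc;q)}$.
\end{lemma}
\begin{proof}
By continuity we may take $a,b,c$ generic and $d=bc/a$. Such values arise from $\alpha=(-\frac12,\frac16,\frac16,\frac16,\frac12,\frac12)$ and $m=1$. Apply Lemma \ref{lemcore} to
\[
h(z)=\prod_i\frac{\theta(s_4z_i^{\pm1})}{\theta(s_4(s_0t^{n-i})^{\pm1})}.
\]
By Lemma \ref{lemweights}(ii) the sum equals $\sigma(a,b/q,c,d/q)$. By \eqref{eqselberg},
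\[
L=\lim\prod_{k=0}^{n-1}\frac{\prod_{r\neq0,4}\theta(t^ks_4s_r)}{\theta(t^{-k}s_4/s_0)}=\prod_{k=0}^{n-1}\frac{1-t^{-k}d}{1-t^kb}.
\]
So the quotient of $\sigma$ by the claimed product, as a meromorphic function of $b$ with $d=bc/a$, is invariant under $b\mapsto b/q$. It is holomorphic at $b=0$, and hence constant. At $b=t^{n-1}a$ the product is $1$. There $R(w)=(b-aw)(c-aw)/a$ vanishes at $t^{n-1}$, so $W_\lambda=0$ for $\lambda\neq0$, and $\sigma=1$ too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propser}]
We have $\langle F\rangle=Q^{-1}I(\hat F;s)/Z(s)$, where
\[
Q=\frac{Z(u)}{Z(s)}=\prod_{k=0}^{n-1}\prod_{r<r'}\theta(t^ks_rs_{r'})_{m_r+m_{r'}}.
\]
By \eqref{eqbdry} and \eqref{eqtable},
\[
\val(Q)=2n\alpha_0m_0+n\sum_{r\geq1}m_r\min(0,\alpha_0+\alpha_r)=\val(\hat F)-\val(F).
\]
The factors of $Q$ with $r\geq1$ tend to $1$, except those with $(r,r')=(4,5)$, which tend to $(q^{1-m_4-m_5}t^{-k}d;q)_{m_4+m_5}$. Hence $\sigma\lc(Q)=1/\Pi$ by Lemma \ref{lemmass}. Now \eqref{eqser} is Lemma \ref{lemcore} for $h=p^{-\val(\hat F)}\hat F$.

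If $m_0=0$, use Lemma \ref{lemweights}(ii) to absorb the factors of $\hat F/F$ into the weights, one at a time. This turns \eqref{eqser} into a constant, independent of $F$, times $\sum_\lambda W_\lambda\lc(F)(t_0w(\lambda))$, with the weights computed from the $t_r$. Taking $F=1$ and using Lemma \ref{lemmass} identifies the constant.
\end{proof}

\section{The polytope of limits}\label{secpol}
We can now assemble \cite[Theorem 4.7]{vdBRform}. We state it with the balancing condition and the normalizing power of $p$ that appear in the propositions it summarizes. Inside the hyperplane $\sum_r\alpha_r=1$, let $P^{(0)}$ be given by
\[
\alpha_r\geq-\tfrac12,\qquad\alpha_r-\alpha_{r'}\leq1,\qquad\alpha_r+\alpha_{r'}\leq1\qquad(r\neq r'),
\]
and let $P_{II,0}$ be given by
\[
-\tfrac12\leq\alpha_0\leq0,\qquad\alpha_0\leq\alpha_r\leq1+\alpha_0,\qquad0\leq\alpha_r+\alpha_{r'}\leq1\qquad(r,r'\geq1,\ r\neq r').
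\]

\begin{theorem}
Let $t_0,\ldots,t_5$ be generic with $t^{2n-2}\prod_rt_r=q$. Let $\alpha\in P^{(0)}$ lie outside the interiors of $P_{II,0}$ and of its five images under permutations. Put
\[
\zeta=\min(0,\ \alpha_r,\ \alpha_r+\alpha_{r'}+\alpha_{r''}),
\]
the minimum being over all distinct $r,r',r''$. Then, after relabeling, $\alpha$ and $\zeta$ satisfy the hypotheses of Proposition \ref{propsym}, \ref{propbroken} or \ref{propser}. For all $f\in\tilde A^{(n)}(t_4)$ and $g\in\tilde A^{(n)}(t_5)$ we have
\[
\lim_{p\to0}p^{-\val(f)-\val(g)}\langle f,g\rangle=\big\langle\lc(f(p^\zeta z)),\lc(g(p^\zeta z))\big\rangle_{\alpha},
\]
where the right side is the integral or series given in that proposition for $F=fg$.
\end{theorem}
\begin{proof}
Only the first assertion remains to be shown. Relabel so that $\alpha_0\leq\cdots\leq\alpha_5$. If $\alpha_0\geq0$, then $\zeta=0$ and Proposition \ref{propsym} applies. So let $\alpha_0<0$.

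Suppose that $\alpha_1+\alpha_2\leq0$. Then $\zeta=\alpha_0+\alpha_1+\alpha_2\leq\alpha_0$, and
\begin{gather*}
\alpha_2+\zeta\leq2(\alpha_1+\alpha_2)\leq0,\qquad\alpha_3+\zeta=1-\alpha_4-\alpha_5\geq0,\\
1+\zeta-\alpha_5=2-(\alpha_3+\alpha_5)-(\alpha_4+\alpha_5)\geq0.
\end{gather*}
The last two inequalities force $\zeta\geq-\frac12$, so Proposition \ref{propbroken} applies with $T=\{0,1,2\}$.

Suppose instead that $\alpha_1+\alpha_2>0$, so that $\zeta=\alpha_0$. If $\alpha_1=\alpha_0$, then $-\zeta<\alpha_r\leq1+\zeta$ for $r\geq2$, and Proposition \ref{propbroken} applies with $T=\{0,1\}$. Otherwise \eqref{eqineq} holds. Since $\alpha$ is not interior to $P_{II,0}$, we must have $\alpha_4+\alpha_5=1$, $\alpha_5=1+\alpha_0$ or $\alpha_0=-\frac12$. By Lemma \ref{lemface}, Proposition \ref{propser} applies.
\end{proof}

\end{document}
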